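\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dloc}{d_{\mathrm{loc}}}

\begin{document}

\title[Local dimension of the second Lagrange spectrum]
{Gaps, intervals and a drop of local dimension in the second Lagrange spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Moshchevitin's second Lagrange spectrum $L_2^*$ measures how well irrational numbers are approximated by fractions other than their convergents. Cheng, Erazo, Moreira and Vasconcelos showed that it has full Hausdorff dimension immediately after its first accumulation point $\frac23$, and it is known to end with the interval $[\frac32,2]$.

We prove that the spectrum becomes thin again in between: its intersection with an explicit interval near $0.68866$ has Hausdorff dimension at least $\frac23$ and strictly less than $1$. Thus $L_2^*$ has infinitely many gaps, and Moreira's question on the monotonicity of the local dimension has a negative answer for $L_2^*$. The same drop occurs for most members of a natural sequence of spectra with Hall's rays, whose first member is the classical Lagrange spectrum. We also prove that $L_2^*$ contains the interval $[0.992,2]$.
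\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of the results}

\subsection{The local dimension of the classical spectra}

For an irrational number $\alpha$, put
$$k(\alpha)=\limsup_{p\in\Z,\ q\to\infty}|q(q\alpha-p)|^{-1}.$$
The finite values of $k$ form the \emph{Lagrange spectrum} $L$. It is discrete below $3$ by Markov's theorem and contains a half-line by Hall's theorem. See \cite{CF} for these facts and for the closely related Markov spectrum $M\supset L$.

Write $HD$ for Hausdorff dimension. Moreira \cite{M1} proved that $HD(L\cap(-\infty,t))$ rises continuously from $0$ to $1$. Being cumulative, this function cannot tell whether a thick part of the spectrum is followed by a thinner one. That information is carried by the \emph{local dimension}
$$\dloc(S,t)=\lim_{\varepsilon\to0}HD\big(S\cap(t-\varepsilon,t+\varepsilon)\big),$$
considered on the set $S'$ of accumulation points of $S\subset\R$. The first question raised in \cite{M1} is whether $\dloc(L,\cdot)$ is non-decreasing on $L'$.

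Erazo, Jeffreys and Moreira \cite{EJM} proved monotonicity on several intervals, and the general question is open (see \cite{EMM}). For the Markov spectrum, Matheus and Moreira \cite{MM} found a drop near $3.709$. It takes place inside $M\setminus L$, so it is not seen by approximation constants of irrational numbers.

\subsection{Second Lagrange spectra}

Let $p_n/q_n$ be the convergents of $\alpha$. Following Moshchevitin \cite{Mos}, who works with the reciprocal quantity, set
$$k_2^*(\alpha)=\limsup_{\substack{q\to\infty\\ p/q\ne p_n/q_n\ \forall n}}|q(q\alpha-p)|^{-1},$$
and let $L_2^*$ be the set of values of $k_2^*$. Legendre's theorem gives $L_2^*\subset[0,2]$.

\begin{theorem}[Moshchevitin]\label{thm:mos}
The only element of $L_2^*$ below $\frac23$ is $1/\sqrt5$. The number $\frac23=k_2^*(e)$ is an accumulation point of $L_2^*$, and $[\frac32,2]\subset L_2^*$.
\end{theorem}

Cheng, Erazo, Moreira and Vasconcelos \cite{CEMV} pointed out that the structure of $L_2^*\cap(\frac23,\frac32)$ was unknown. They proved that $HD(L_2^*\cap(-\infty,t))$ jumps from $0$ to $1$ at $t=\frac23$. So the local dimension equals $1$ at both ends of the unknown range, and a positive answer to Moreira's question for $L_2^*$ would force it to be $1$ at every accumulation point. Our main result shows that this is false. Put
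\begin{gather*}
t_*=\frac{350+76\sqrt5}{755}=0.6886637964\ldots,\\
I=[0.68866378,\ 0.68866380].
\end{gather*}

\begin{theorem}\label{thm:drop}
The closure of $L_2^*\cap I$ has Hausdorff dimension less than $1$, and
$$\frac23\le\dloc(L_2^*,t_*)<1.$$
In particular, $L_2^*$ has infinitely many gaps and its local dimension is not monotone on $(L_2^*)'$. Moreover, every $\alpha$ with $k_2^*(\alpha)\in I$ is badly approximable: its partial quotients eventually belong to $\{1\}\cup\{12,\dots,37\}$.
\end{theorem}

The reason is the following. Numbers with $\frac23\le k_2^*(\alpha)<0.689$ come in two types. In the first, modelled on $e$, the partial quotients larger than $1$ are separated by exactly two $1$'s. In the second they are separated by at least three $1$'s. A continued fraction cannot pass from one type to the other without reaching the level $0.689$, so this part of $L_2^*$ is a superposition of two spectra. The first has dimension $1$ and the second has smaller dimension. We find a gap of the first which meets the second.

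The upper part of the unknown range behaves in the opposite way.

\begin{theorem}\label{thm:interval}
We have $[0.992,2]\subset L_2^*$. Every $t\in[0.992,\frac32]$ is the value of $k_2^*$ at a Liouville number.
\end{theorem}

The proof adapts the greedy algorithm with which Shulga \cite{S1} decomposed real numbers into sums of two continued fractions with large partial quotients. That algorithm was studied further by Gayfulin and Nesharim \cite{GN}, and Shulga \cite{S2} used it to determine the Dirichlet spectrum of the $\ell^1$ norm. Our version switches between two kinds of step, which allows us to go below $1$.

The jump found in \cite{CEMV} is caused by unbounded partial quotients. The drop in Theorem \ref{thm:drop} is not. For $m\ge1$, define $k^{(m)}(\alpha)$ in the same way as $k(\alpha)$, but omitting the pairs $(p,q)=(jp_n,jq_n)$ with $1\le j<m$. Separating the pairs according to whether $p/q$ is a convergent gives
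\begin{equation}\label{eq:km}
k^{(m)}(\alpha)=\max\{k(\alpha)/m^2,\ k_2^*(\alpha)\}.
\end{equation}
Let $L^{(m)}$ be the set of finite values of $k^{(m)}$. Then $L^{(1)}=L$, and $L^{(2)}$ is the spectrum $L_2$ of \cite{Mos,CEMV}. By \eqref{eq:km}, each $L^{(m)}$ contains a half-line, and each bounded part of it comes from numbers whose partial quotients eventually lie in a fixed finite set.

\begin{theorem}\label{thm:m}
Suppose that $m\ge25$ and that the fractional part of $m^2t_*$ exceeds $\frac1{84}$. Then there is $t_0<t_*$ such that
$$\dloc(L^{(m)},t_0)=1\qquad\text{and}\qquad\frac23\le\dloc(L^{(m)},t_*)<1.$$
The hypothesis holds for $m=25$, and for a set of $m$ of density $\frac{83}{84}$.
\end{theorem}

We do not settle Moreira's question for $L$ or $L_2$. Theorem \ref{thm:m} shows that a positive answer would need an argument which fails for most $L^{(m)}$. Nor do we describe all of $L_2^*\cap(\frac23,0.992)$; in particular, the left endpoint of the last interval of $L_2^*$ remains unknown.

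\subsection{Structure of the paper}

Section \ref{sec:formula} rewrites Moshchevitin's formula for $k_2^*$. Section \ref{sec:types} separates the two types of continued fractions, and Section \ref{sec:gap} shows that the first type avoids $I$. The dimension estimates are in Sections \ref{sec:upper} and \ref{sec:lower}, and Theorems \ref{thm:drop} and \ref{thm:m} are deduced in Section \ref{sec:proofs}. Theorem \ref{thm:interval} is proved in Section \ref{sec:interval}.

\section{A formula for $k_2^*$}\label{sec:formula}

Let $\alpha=[a_0;a_1,a_2,\dots]$. We call the $a_n$ \emph{digits}, and we call
$$x_n=[0;a_{n+1},a_{n+2},\dots],\qquad y_n=[0;a_{n-1},\dots,a_1]$$
the \emph{tails} at position $n$. A digit is \emph{large} if it is at least $2$. A \emph{run} is a maximal block of consecutive $1$'s. We write $1^j$ for a block of $j$ ones and $w^T$ for the reversal of a word $w$.

Moshchevitin's formula \cite{Mos} (see also \cite[Section 1.3]{CEMV}), written in partial fractions, says that $k_2^*(\alpha)=\limsup_n\kappa_n$, where
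$$\kappa_n=\begin{cases}
\dfrac12\Big(\dfrac1{1+2x_n}+\dfrac1{1+2y_n}\Big)&\text{if }a_n=1,\\[8pt]
\max\{P_{a_n}(x_n,y_n),P_{a_n}(y_n,x_n)\}&\text{if }a_n\ge2.
\end{cases}$$
Here and below, for $a\ge2$ and $x,y\in[0,1]$,
\begin{gather*}
P_a(x,y)=\frac1{a-1+x}+\frac1{1+y},\qquad R_a(x,y)=\frac1{2-x}-\frac1{a+2+y},\\
F_a(x,y)=\max\{P_a(x,y),P_a(y,x),R_a(x,y),R_a(y,x)\}.
\end{gather*}
These functions are $1$-Lipschitz in each variable. Comparing the derivatives of the two terms of $P_a$, and of $R_a$, gives
\begin{equation}\label{eq:order}
F_a(x,y)=\max\{P_a(x,y),R_a(x,y)\}\qquad\text{if }x\ge y.
\end{equation}
If $\alpha$ has only finitely many large digits, then $k_2^*(\alpha)=1/\sqrt5$. Otherwise it is enough to look at the large digits.

\begin{lemma}\label{lem:formula}
If $\alpha$ has infinitely many large digits, then
$$k_2^*(\alpha)=\limsup_{n\to\infty,\ a_n\ge2}F_{a_n}(x_n,y_n).$$
\end{lemma}

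\begin{proof}
If $a_{n-1}=a_n=a_{n+1}=1$, then $\kappa_n\le\frac12$. Since $P_a>\frac12$, these positions can be ignored.

Consider a large digit $a$ with tails $x,y$, taken in either order. If the neighbouring digit on the side of $x$ is $1$, then that digit has tails $\frac1x-1$ and $\frac1{a+y}$. The value of $\kappa$ there is
$$\frac12\Big(\frac{x}{2-x}+\frac{a+y}{a+y+2}\Big)=R_a(x,y).$$
If the neighbouring digit is large, then $x\le\frac12$ and $R_a(x,y)<\frac23<P_a(y,x)$. In that case including $R_a(x,y)$ in the maximum changes nothing.
\end{proof}

We will use the identities
\begin{equation}\label{eq:tails}
[0;1,B]=1-\frac1{B+1},\qquad [0;1,1,B]=\frac12+\frac1{4B+2}.
\end{equation}
With $A=a+z$, they give
\begin{align}
R_a([0;1,B],z)&=1-\frac1{A+2}-\frac1{B+2},\label{eq:one}\\
P_a(z,[0;1,1,B])&=\frac23+\frac1{A-1}-\frac1{9B+6}.\label{eq:two}
\end{align}
A tail beginning with $1^2$, $1^3$ or $1^4$ lies in $[\frac12,\frac23]$, $[\frac35,\frac23]$ or $[\frac35,\frac58]$, respectively.

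\section{The drop of the local dimension}

\subsection{Two types of continued fractions}\label{sec:types}

Suppose that $\alpha$ has infinitely many large digits. We say that $\alpha$ is of
\begin{itemize}
\item \emph{type E} if, from some point on, all runs have length $2$, no two large digits are adjacent, and all large digits are at least $41$;
\item \emph{type G} if, from some point on, all runs have length at least $3$, no two large digits are adjacent, and all large digits lie in $\{12,\dots,37\}$.
\end{itemize}
It is shown in \cite[Section 3.5]{CEMV} that runs of length other than $2$ first appear at the value $\sqrt{493}/33=0.6728\ldots$ The next lemma continues that analysis.

\begin{lemma}\label{lem:types}
If $\alpha$ has infinitely many large digits and $k_2^*(\alpha)<0.689$, then $\alpha$ is of type E or of type G.
\end{lemma}

\begin{proof}
We only consider positions far enough in the expansion, so that $F<0.689$ at every large digit.

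Since $P_a\ge\frac1a+\frac12$, every large digit is at least $6$. Two adjacent large digits would then give $P>\frac67$, and a run of length $1$ would give $R>\frac34$ by \eqref{eq:one}. Hence both tails of a large digit $a$ lie in $[\frac12,\frac23]$. This gives $0.689>\frac1{a-1/3}+\frac35$, so $a\ge12$.

If a run of length at least $3$ is adjacent to $a$, the corresponding tail $x$ is at least $\frac35$. Then
$$0.689>R_a(x,y)\ge\frac57-\frac1{a+5/2},$$
so $a\le37$.

Now suppose that $a,1,1,b$ occurs with $a,b$ large. Let $A$ and $B$ be the complete quotients which start with $a$ and $b$ and are read away from this run. By symmetry assume $A\le B$. By \eqref{eq:two},
$$0.689>\frac23+\frac1{A-1}-\frac1{9A+6}.$$
The right side decreases in $A$ and is exactly $0.689$ at $A=41$. So $B\ge A>41$, and $a,b\ge41$.

Thus no large digit lies between a run of length $2$ and a longer run. Either all runs have length $2$ or all are longer, and the bounds above finish the proof.
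\end{proof}

\subsection{A gap in the values of type E}\label{sec:gap}

\begin{lemma}\label{lem:gap}
If $\alpha$ is of type E, then $k_2^*(\alpha)\notin I$.
\end{lemma}

\begin{proof}
Let $J=(0.688663774,\ 0.688663803)$. Since $J$ is open and contains $I$, it suffices by Lemma \ref{lem:formula} to show that $F_a(x,y)\notin J$ at every sufficiently late large digit $a$. Name its tails so that $x\ge y$, and write
$$x=\frac12+\frac1{2W},\qquad y=\frac12+\frac1{2V},\qquad W\le V.$$
We have $x=[0;1,1,b,1,1,C]$ with $b\ge41$ and $C>41.5$. By \eqref{eq:tails}, $W=2b+2+\frac1{2C+1}$. The same holds for $V$, so
\begin{equation}\label{eq:even}
W,V\in\bigcup_{n\ge42}\Big(2n,\ 2n+\frac1{84}\Big),\qquad\text{where }\frac1{84}<0.012.
\end{equation}
In particular $R_a(x,y)<0.67$. By \eqref{eq:order}, we only need to show that $J$ does not contain
$$P_a(x,y)=Q_a(W,V):=\frac23+\frac2{2a-1+1/W}-\frac2{9V+3}.$$

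If $a\ge46$, then $Q_a<\frac23+\frac2{91}<0.68865$. For the remaining digits we use \eqref{eq:even}, the inequality $W\le V$, and the fact that $Q_a$ increases in both variables. The last inequality in each row below is the evaluation of an explicit rational number.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
a&\text{case}&\text{bound for }Q_a(W,V)\\ \hline
41&\text{all}&>Q_{41}(84,84)>0.688719\\ \hline
42&V<106&<Q_{42}(104.012,104.012)<0.688631\\
&V>106&>Q_{42}(84,106)>0.688669\\ \hline
43&V<146&<Q_{43}(144.012,144.012)<0.688655\\
&V>146&>Q_{43}(84,146)>0.688674\\ \hline
44&V<226&<Q_{44}(224.012,224.012)<0.68866346\\
&V>226&>Q_{44}(84,226)>0.688670\\ \hline
45&V<470&<Q_{45}(468.012,468.012)<0.68866356\\
&470<V<472,\ W<110&<Q_{45}(108.012,470.012)<0.688663774\\
&470<V<472,\ W>110&>Q_{45}(110,470)>0.688663803\\
&V>472&>Q_{45}(84,472)>0.688665
\end{array}
$$
The cases are exhaustive because $W$ and $V$ are not integers. In each of them $Q_a(W,V)\notin J$.
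\end{proof}

\subsection{An upper bound for the values of type G}\label{sec:upper}

Let $f_1=f_2=1,f_3=2,\dots$ be the Fibonacci numbers. For a finite word $w$, let $q(w)$ be the denominator of $[0;w]$, so that $q(1^j)=f_{j+1}$. Let $K_G$ be the set of numbers
$$[0;1^{j_1},b_1,1^{j_2},b_2,\dots],\qquad j_i\ge3,\quad 12\le b_i\le37,$$
where the expansion is allowed to end with an infinite run. This set is compact.

\begin{lemma}\label{lem:upper}
The set $S_G=\bigcup_{a=12}^{37}F_a(K_G\times K_G)$ is compact, contains $k_2^*(\alpha)$ for every $\alpha$ of type G, and satisfies $HD(S_G)<1$.
\end{lemma}

\begin{proof}
Compactness is clear. For $\alpha$ of type G, take a subsequence realizing the limsup in Lemma \ref{lem:formula} along which $a_n$ is constant and both tails converge. Their limits lie in $K_G$, so $k_2^*(\alpha)\in S_G$. Since each $F_a$ is Lipschitz, it remains to show that $K_G$ has upper box dimension less than $\frac12$.

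If the word $u$ ends with $1$ and the word $v$ begins with $1$, then
$$q(u,b,v)=q(u)q(v)\big(b+[0;u^T]+[0;v]\big)\ge(b+1)q(u)q(v).$$
Also $q(uv)\ge q(u)q(v)$ for all words. A prefix of the expansion of a point of $K_G$ has the form $w=1^{j_1}b_1\cdots1^{j_r}b_r1^j$ with $r,j\ge0$. Using the first inequality at $b_1,\dots,b_{r-1}$, and the second together with $b_r\ge(b_r+1)/2$, we get
\begin{equation}\label{eq:continuant}
q(w)\ge\frac12f_{j+1}\prod_{i=1}^rf_{j_i+1}(b_i+1).
\end{equation}

Put $Z(s)=\sum_{n=13}^{38}n^{-2s}\sum_{i\ge4}f_i^{-2s}$, a continuous function of $s>0$. By convexity, $\sum_{n=13}^{38}\frac1n<\log\frac{38.5}{12.5}<1.13$. Since $f_{i+1}\ge\frac85f_i$ for $i\ge4$,
$$\sum_{i\ge4}\frac1{f_i}\le\frac13+\frac15+\frac18+\frac1{13}+\frac1{21}+\frac1{34}\cdot\frac83<0.87.$$
Hence $Z(\frac12)<1$, and $Z(s)<1$ for some $s<\frac12$. By \eqref{eq:continuant}, the sum of $q(w)^{-2s}$ over all prefixes $w$ is finite.

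Given $0<\delta<1$, stop the expansion of each point of $K_G$ at the first prefix with $q(w)\ge\delta^{-1/2}$. These prefixes satisfy $q(w)\le38\,\delta^{-1/2}$, so there are $O(\delta^{-s})$ of them. Their cylinders have length at most $\delta$ and cover $K_G$. Thus the upper box dimension of $K_G$ is at most $s$.
\end{proof}

\subsection{Lower bounds}\label{sec:lower}

Let $\mathcal B$ be a finite set of at least two words of the form $1^ja$, with $j\ge1$ and $a\ge2$. None is a prefix of another, and they define the Gauss--Cantor set
$$K(\mathcal B)=\{[0;\beta_1,\beta_2,\dots]:\beta_i\in\mathcal B\}.$$
Moreira's dimension formula \cite{M2} states that $HD(K+K')=\min\{1,HD(K)+HD(K')\}$ for $C^2$ regular Cantor sets $K,K'$, provided that $K$ is not essentially affine. Gauss--Cantor sets are not essentially affine \cite[Proposition 1]{M1}, and this property is preserved by smooth changes of coordinates. Therefore
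\begin{equation}\label{eq:sum}
HD\big(g(K(\mathcal B))+h(K(\mathcal B))\big)=\min\{1,2HD(K(\mathcal B))\}
\end{equation}
for all real M\"obius transformations $g,h$ without poles in $[0,1]$.

The contraction $u\mapsto[0;1^j,a+u]$ has derivative of absolute value
\begin{equation}\label{eq:derivative}
f_{j+1}^{-2}\,(a+u+f_j/f_{j+1})^{-2}.
\end{equation}
If $\lambda_\beta$ is a lower bound for \eqref{eq:derivative} on the convex hull of $K(\mathcal B)$ and $\sum_{\beta\in\mathcal B}\lambda_\beta^s\ge1$, then $HD(K(\mathcal B))\ge s$; see \cite[Chapter 4]{PT}. To place sums as in \eqref{eq:sum} inside the spectra we concatenate longer and longer blocks, as in \cite{M1,CEMV}.

\begin{lemma}\label{lem:lowerG}
Every neighbourhood of $t_*$ contains a set of Hausdorff dimension at least $\frac23$ which is contained in $L_2^*$ and in every $L^{(m)}$ with $m\ge25$.
\end{lemma}

\begin{proof}
Take $\mathcal B=\{1^ja:4\le j\le11,\ 17\le a\le23\}$. In \eqref{eq:derivative}, both $u$ and $f_j/f_{j+1}$ are at most $\frac58$. Since
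$$\sum_{a=17}^{23}\Big(a+\frac54\Big)^{-2/3}\ \sum_{j=4}^{11}f_{j+1}^{-2/3}>0.91\cdot1.15>1,$$
we have $HD(K(\mathcal B))\ge\frac13$.

Fix $n\ge2$ and let $w=(20,1^{2n},26,1^{2n+1},20)$. Given $u=[0;\beta_1,\beta_2,\dots]$ and $v=[0;\gamma_1,\gamma_2,\dots]$ in $K(\mathcal B)$, set
\begin{equation}\label{eq:blocks}
w_r=\gamma_r^T\cdots\gamma_1^T\,w\,\beta_1\cdots\beta_r
\end{equation}
and $\alpha=[0;w_1,1^4,w_2,1^4,\dots]$. Apart from the first digit, every large digit has both tails in $[\frac35,\frac58]$. At the digits in $\{17,\dots,23\}$ we therefore have
$$F\le\max\Big\{\frac1{16.6}+\frac58,\ \frac8{11}-\frac1{25.625}\Big\}<0.6883.$$
At the digits $26$ we have $P<0.67$, and the tails converge to
$$x=[0;1^{2n+1},20+u],\qquad y=[0;1^{2n},20+v].$$
With $\phi=\frac{\sqrt5-1}2$ we have $x>\phi>y$. As $n\to\infty$, uniformly in $u$ and $v$,
$$R_{26}(x,y)=\frac1{2-x}-\frac1{28+y}\longrightarrow\frac1{2-\phi}-\frac1{28+\phi}=t_*.$$
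So for large $n$, Lemma \ref{lem:formula} and \eqref{eq:order} give $k_2^*(\alpha)=R_{26}(x,y)$. Since $k(\alpha)\le28$, this is also $k^{(m)}(\alpha)$ for $m\ge25$. As $u$ and $v$ vary, these values form a set of dimension at least $\frac23$ by \eqref{eq:sum}.
\end{proof}

\begin{lemma}\label{lem:lowerE}
There is $t_0\in[0.6859,0.6882]$ at which $L_2^*$ and every $L^{(m)}$ with $m\ge25$ have local dimension $1$.
\end{lemma}

\begin{proof}
Take $\mathcal B=\{1^2a:54\le a\le425\}$. Then $K(\mathcal B)\subset[0.5,0.505]$ and
$$\sum_{a=54}^{425}\frac1{2(a+1.005)}>\frac12\log\frac{427.005}{55.005}>1,$$
so $HD(K(\mathcal B))\ge\frac12$. Define $w_r$ by \eqref{eq:blocks} with $w=(55,1,1,47,1,1,54)$, and put $\alpha=[0;w_1,1^2,w_2,1^2,\dots]$.

At the large digits other than $47$, apart from the first, $F<\frac1{53.5}+\frac23<0.6854$. At the digits $47$ we have $R<0.67$, and the tails converge to $x=[0;1,1,54+u]$ and $y=[0;1,1,55+v]<x$. Hence
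$$k_2^*(\alpha)=\frac1{46+x}+\frac1{1+y}\in[0.6859,0.6882].$$
This equals $k^{(m)}(\alpha)$ for $m\ge25$, because $k(\alpha)/m^2\le426.01/625<0.682$. By \eqref{eq:sum}, these values form a compact set of dimension $1$. By a finite covering argument, that set has a point of local dimension $1$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:drop} and \ref{thm:m}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:drop}]
If $k_2^*(\alpha)\in I$, then $\alpha$ is of type G by Lemmas \ref{lem:types} and \ref{lem:gap}. This gives the assertion on partial quotients. By Lemma \ref{lem:upper}, the closure of $L_2^*\cap I$ lies in $S_G$ and has dimension less than $1$. As $t_*$ is interior to $I$, we get $\dloc(L_2^*,t_*)<1$. The lower bound is Lemma \ref{lem:lowerG}.

The set $L_2^*\cap I$ is thus infinite and nowhere dense, so it has infinitely many gaps. The local dimension is $1$ at $t_0<t_*$ by Lemma \ref{lem:lowerE}, and on $[\frac32,2]$ by Theorem \ref{thm:mos}. Hence it is not monotone.
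\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:m}]
By Lemmas \ref{lem:lowerG} and \ref{lem:lowerE}, we only need the upper bound at $t_*$. Choose a neighbourhood $U\subset I$ of $t_*$ such that $m^2U$ is disjoint from $\Z+[0,\frac1{84}]$, and suppose that $k^{(m)}(\alpha)=t\in U$.

If $k_2^*(\alpha)<t$, then $k(\alpha)=m^2t>400$ by \eqref{eq:km}. By Perron's formula $k(\alpha)=\limsup(a_n+x_n+y_n)$ and Lemma \ref{lem:types}, $\alpha$ must be of type E. But then \eqref{eq:even} gives $1<x_n+y_n<1+\frac1{84}$ at all late large digits. So $k(\alpha)\in\Z+[0,\frac1{84}]$, a contradiction. Therefore $k_2^*(\alpha)=t$, and $L^{(m)}\cap U\subset S_G$.

Finally, $625\,t_*=430.41\ldots$, and $m^2t_*$ is equidistributed modulo $1$ by Weyl's theorem.
\end{proof}

\section{The interval $[0.992,2]$}\label{sec:interval}

\subsection{A greedy algorithm}

Call a number \emph{tame} if its expansion has the form
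$$[b_1;1^{j_1},b_2,1^{j_2},\dots],\qquad b_i\ge4,\quad j_i\in\{1,2\},$$
with $b_i\le122$ whenever $j_i=1$. Call a real triple $(\xi,\eta,\Delta)$ \emph{good} if, with $D=|\Delta|$,
$$D>7,\qquad\xi>5,\qquad5-D<\eta<\sqrt D,\qquad\text{and}\quad\xi<123\ \text{ if }D\le28.$$

\begin{lemma}\label{lem:greedy}
If $(\xi,\eta,\Delta)$ is good, there are tame numbers $A,B$ with
\begin{equation}\label{eq:hyperbola}
(A-\xi)(B-\eta)=\Delta.
\end{equation}
\end{lemma}

\begin{proof}
We describe one step. Let $\sigma$ be the sign of $\Delta$. Put $j=1$ if $D\le28$, and $j=2$ otherwise. Let $a$ be the unique integer such that
$$\theta:=\sigma\Big(a+\frac1j-\xi\Big)\in(0,1].$$
Then $a\ge\xi-2>3$. If $j=1$, we also have $a\le\xi<123$. By \eqref{eq:tails},
$$A=[a;1^j,A']=a+\frac1j+\frac{(-1)^j}{j^2A'+j}.$$
This substitution turns \eqref{eq:hyperbola} into $(B-\xi')(A'-\eta')=\Delta'$, where
\begin{equation}\label{eq:step}
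\xi'=\eta+\frac D\theta,\qquad
\eta'=-\frac1j-\frac{(-1)^j\sigma}{j^2\theta},\qquad
\Delta'=-\frac{(-1)^j\Delta}{(j\theta)^2}.
\end{equation}
Both equations are understood as graphs of M\"obius maps of $\R\cup\{\infty\}$.

We check that the new triple is good. Put $D'=|\Delta'|$. The choice of $j$ gives $D'\ge D/j^2>7$, and $\xi'\ge\eta+D>5$. Next, $\eta'<1/(j\theta)<\sqrt{D'}$ and
$$\eta'+D'\ge-\frac1j+\frac{D-\theta}{(j\theta)^2}\ge-\frac1j+\frac{D-1}{j^2}>5.$$
Finally, if $D'\le28$, then $D\le D/\theta=j^2\theta D'\le112$, so $\xi'<\sqrt{112}+112<123$.

We can therefore repeat the step forever, exchanging the roles of the two unknowns each time. This produces the expansions of two tame numbers $A$ and $B$. After $n$ steps the current equation has the solution $(\xi_n,\infty)$, with $\xi_n>5$. Undoing the substitutions gives a solution $(A_n,B_n)$ of \eqref{eq:hyperbola}, obtained by completing the digits already chosen with the complete quotients $\xi_n$ and $\infty$. Hence $(A_n,B_n)\to(A,B)$, and $(A,B)$ satisfies \eqref{eq:hyperbola}.
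\end{proof}

\subsection{Proof of Theorem \ref{thm:interval}}

By Theorem \ref{thm:mos}, it is enough to treat $t\in[0.992,\frac32]$. We will use the following bounds. The last one comes from \eqref{eq:one}.
\begin{enumerate}
\item[(i)] If $a\ge4$ and $x,y\ge\frac12$, then $P_a(x,y)\le\frac{20}{21}$.
\item[(ii)] Always $R_a(x,y)<1$, and $R_a(x,y)<\frac34$ if $x$ begins with $1^2$.
\item[(iii)] If $x=[0;1,b,\dots]$ and $\min\{a,b\}\le122$, then $R_a(x,y)<1-\frac1{125}=0.992$.
\end{enumerate}
For irrational $t$ we first build a two-sided sequence with two \emph{central} large digits $a,b$.

\smallskip
\emph{Case 1: $0.992<t<1$.} Put $u=1/(1-t)>125$. The equation
$$1-\frac1{A+2}-\frac1{B+2}=t$$
is \eqref{eq:hyperbola} for the good triple $(u-2,u-2,u^2)$. Let $A=[a;\dots]$ and $B=[b;\dots]$ be a tame solution. Write the digits of $B$ backwards, then a single $1$, then the digits of $A$. By \eqref{eq:one}, the value of $R$ across this central $1$ is $t$. All other values of $P$ and $R$ are below $0.992$ by (i)--(iii).

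\smallskip
\emph{Case 2: $1<t<\frac32$.} Put $u=1/(t-1)=a+\theta$, with $a\ge2$ an integer and $0<\theta<1$. The equation
$$1+\frac1{A-1}-\frac1{B+1}=t$$
reads $(A-u-1)(B+u+1)=-u^2$. By \eqref{eq:step} with $j=1$, the substitution $A=[a;1,A']$ turns it into $(B-\xi)(A'-\eta)=\Delta$, where
$$\xi=\frac{a^2}\theta+a-1,\qquad\eta=-1-\frac1\theta,\qquad\Delta=-\Big(\frac a\theta+1\Big)^2.$$
This triple is good, since $D>9$, $5<\xi<D$ and $7-D<\eta<0$. Take a tame solution $B=[b;\dots]$, $A'$. The first step of the algorithm gives $b\ge\xi-2>a^2+a-3\ge a+1$, so $B>A$.

Write the digits of $B$ backwards, followed directly by those of $A$. By \eqref{eq:order} and (ii), the values of $F$ at $a$ and at $b$ are respectively
$$t\qquad\text{and at most}\qquad\max\Big\{1,\ 1+\frac1{B-1}-\frac1{A+1}\Big\}\le t.$$
At all other large digits $F<1$, by (i) and (ii).

\smallskip
Now let $t\in[0.992,\frac32]$ be arbitrary. Choose irrational numbers $t_r\to t$, all in Case 1 if $t\le1$ and all in Case 2 otherwise. From the sequence associated with $t_r$, cut a block $w_r$ around the central digits which begins and ends with a digit at least $4$. Take it so long that it determines the tails at the central digits to within $1/r$. For any integers $N_r\ge4$, put
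$$\alpha=[0;w_1,1,1,N_1,1,1,w_2,1,1,N_2,1,1,\dots].$$
The bounds (i)--(iii) depend only on neighbouring digits, so they still give $F<t$ at every non-central large digit after the first, including the $N_r$. The larger of the two central values of $F$ in $w_r$ is $t_r+O(1/r)$. By Lemma \ref{lem:formula}, $k_2^*(\alpha)=t$. If the $N_r$ grow fast enough, $\alpha$ is a Liouville number. \qed

\end{document}
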